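\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\sign}{sign}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\addtocounter{section}{-1}

\begin{document}

\title[Non-symplectic automorphisms of prime order]{A short proof of the classification of non-symplectic automorphisms of prime order on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Artebani, Sarti and Taki on the invariant lattices and the fixed loci of non-symplectic automorphisms of prime order $p$ of $K3$ surfaces. For odd $p$, one elementary property of a system of weights solves the holomorphic Lefschetz equation and also provides a cyclotomic unit from which all the invariant lattices are realized. The same construction applies to involutions, where we point out one lattice that has to be excluded from the original statement.
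\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex $K3$ surface, $S_X$ its Picard lattice and $\omega_X$ a generator of $H^{2,0}(X)$. An automorphism $\sigma$ of $X$ is \emph{non-symplectic} if $\sigma^*\omega_X\neq\omega_X$. Its two basic invariants are the fixed locus $X^\sigma$ and the lattice $S(\sigma)$ of $\sigma^*$-invariant classes in $H^2(X,\Z)$.

Non-symplectic involutions were classified by Nikulin \cite{N3}, and automorphisms of order $3$ by Artebani--Sarti \cite{AS} and Taki \cite{Taki}. Large prime orders were studied by Vorontsov, Kond\=o and Oguiso--Zhang \cite{V,Ko,OZ}. Artebani, Sarti and Taki completed the classification and stated it for all primes in \cite[Theorem 0.1]{AST}. In this paper we give a new proof of their theorem, in the following form.

\begin{thm}\label{main}
Let $p$ be a prime and let $S$ be an even hyperbolic $p$-elementary lattice of rank $r$ with $|\det S|=p^a$. There is a non-symplectic automorphism $\sigma$ of order $p$ of a $K3$ surface with $S(\sigma)\cong S$ if and only if
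$$(*)\qquad g:=\frac{22-r-(p-1)a}{2(p-1)}\in\Z_{\geq0}$$
and $S\not\cong U(2)\oplus D_4^3$.

For any such $\sigma$, the fixed locus is empty if $S\cong U(2)\oplus E_8(2)$, and it consists of two disjoint smooth elliptic curves if $S\cong U\oplus E_8(2)$. In all other cases it is a disjoint union
\begin{equation}\label{shape}
X^\sigma=C\cup R_1\cup\dots\cup R_k\cup\{x_1,\dots,x_n\}
\end{equation}
of a smooth curve of genus $g$, of $k$ smooth rational curves and of $n$ points, where $k=-1$ means that no curve is fixed, and
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccccc}
p&2&3,5,7&11&13&17&19\\ \hline
n&0&\dfrac{(p-2)r-2}{p-1}&\dfrac{9r+2}{10}&9&7&5\\
k&\dfrac{r-a}{2}&\dfrac{r+2-(p-1)a}{2(p-1)}&\dfrac{r-2-10a}{20}&0&-1&-1
\end{array}
\]
\end{thm}

The wording differs from \cite[Theorem 0.1]{AST} in two places. First, the $2$-elementary lattice $U(2)\oplus D_4^3$ satisfies $(*)$ but does not occur (Proposition \ref{ex2}). It is correctly absent from Nikulin's list \cite[Figure 1]{AST}. Second, the values of $k$ printed there for $p=13,17,19$ are $1,0,0$. These count all the fixed curves, as in \cite[Theorem 8.4]{AST}, while we keep the convention \eqref{shape} for every $p$. The fixed loci are the same.

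The proof in \cite{AST} finds $g$ by Smith exact sequences, finds $n$ and $k$ by solving a linear system for each $p$, and obtains existence by listing the lattices and giving a projective model for each. The orders $2$ and $3$ are quoted. Two of these steps have other proofs in the literature. The formula for $g$ follows from equivariant cohomology, see Edmonds \cite[Proposition 2.4]{E} and Boissi\`ere--Nieper-Wi\ss kirchen--Sarti \cite{BNS}. We use their method and include the short argument. For odd $p$, Brandhorst and Cattaneo \cite{BC} prove existence uniformly, by means of the local classification of hermitian lattices over $\Z[e^{2\pi i/p}]$ and a local-global principle. They also classify the isometries up to conjugacy, which we do not attempt. More recently, Baraglia \cite{Ba} has used the $G$-signature theorem to enumerate the fixed point data of smooth actions, referring to \cite{AST} for their holomorphic realization.

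Our simplification rests on two observations. The first is that a system of weights for each odd $p$ (Lemma \ref{weights}) gives both a closed solution of the holomorphic Lefschetz equation and a real cyclotomic unit $\varepsilon$ with exactly one negative conjugate. The second is that one need not find the orthogonal complement of $S$. It is enough to glue $S$ to the single lattice
$$A_{p-1}(\varepsilon)\oplus A_{p-1}\oplus\dots\oplus A_{p-1}$$
of rank $22-r$, whatever the value of $a$. Thus we use no list of invariant lattices, no projective models and no classification of hermitian lattices. The only verification made prime by prime is Table \ref{tab}, which can be checked by hand. The results we quote are general ones: the Lefschetz formulas, the Torelli theorem, the surjectivity of the period map and the facts on lattices in Theorem \ref{lat}.

The paper is organized as follows. Section 1 fixes the notation on lattices. Section 2 contains the arguments that apply to every prime, namely the computation of $g$ and the gluing construction. Theorem \ref{main} is proved in Section 3 for $p=2$ and in Section 4 for odd $p$.

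\section{Lattices}

All lattices are even and non-degenerate. For $L$ of signature $(t_+,t_-)$ we put $\sign L=t_+-t_-$, and we call $L$ \emph{hyperbolic} if $t_+=1$. The group $A_L=L^*/L$ carries the discriminant form $q_L(x)=x^2\in\Q/2\Z$. We say that $L$ is \emph{$p$-elementary} if $A_L\cong(\Z/p)^{a}$ for some $a=a(L)$, which is then at most the rank of $L$. For $p=2$ we set $\delta(L)=0$ if $q_L$ takes values in $\Z/2\Z$, and $\delta(L)=1$ otherwise.

In the next statement, a) is Milgram's formula \cite[Appendix 4]{MH}, and b), c), d) are \cite[Propositions 1.4.1, 1.6.1 and Theorem 3.6.2]{N2}.

\begin{thm}\label{lat} Let $L$ be a lattice.
\begin{enumerate}[a)]
\item $\sum_{x\in A_L}\exp(\pi i\,q_L(x))=\sqrt{|A_L|}\,\exp(\pi i\sign(L)/4)$.
\item If $q_L$ vanishes on a subgroup $H\subset A_L$, then the preimage of $H$ in $L^*$ is an even lattice of determinant $\det(L)/|H|^2$.
\item If $L$ is primitive in a unimodular lattice, then $q_{L^\perp}\cong-q_L$.
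\item An indefinite $2$-elementary lattice is determined up to isometry by its signature, $a$ and $\delta$.
\end{enumerate}
\end{thm}

\subsection*{Notation}
We write $U$ for the hyperbolic plane and take the root lattices $A_n$, $D_4$, $E_8$ to be negative definite. The lattice $L(t)$ is $L$ with its form scaled by $t$, and $L^t$ is the orthogonal sum of $t$ copies of $L$.

\subsection*{Examples}
\begin{itemize}
\item[$-$] The lattices $U(2)\oplus E_8(2)$, $U\oplus E_8(2)$ and $U(2)\oplus D_4^3$ are hyperbolic and $2$-elementary, with $(r,a,\delta)=(10,10,0)$, $(10,8,0)$ and $(14,8,0)$, where $r$ is the rank. By d), these invariants characterize them.
\item[$-$] The lattice $P=A_{p-1}\oplus A_{p-1}(-1)$ is $p$-elementary with $a(P)=2$ and $\sign P=0$. The form $q_P$ vanishes on the diagonal $\Delta\subset A_P$, which has order $p$. If $p=2$, then $\delta(P)=1$.
\end{itemize}

\begin{lemma}\label{disc}
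The discriminant form of a $p$-elementary lattice $L$ is determined by $a(L)$, by $\sign L$ modulo $8$ and, if $p=2$, by $\delta(L)$.
\end{lemma}

\begin{proof}
If $p$ is odd, then $q_L=2Q/p$ for a non-degenerate quadratic form $Q$ over $\F_p$. For $a>0$ we can write $Q=dx_1^2+x_2^2+\dots+x_a^2$. The sum in Theorem \ref{lat} a) equals $\left(\frac dp\right)\gamma^a$, where $\gamma=\sum_{x\in\F_p}e^{2\pi ix^2/p}\neq0$, so it determines $d$ up to squares. If $p=2$, add copies of $U$ and $E_8$ to two lattices with the given invariants until they are indefinite of the same signature, and apply Theorem \ref{lat} d).
\end{proof}

\section{Automorphisms of prime order}

Let $\sigma$ be a non-symplectic automorphism of prime order $p$ of a $K3$ surface $X$. Replacing $\sigma$ by a power, we assume that $\sigma^*\omega_X=\zeta\omega_X$ with $\zeta=e^{2\pi i/p}$. We put
$$G=\langle\sigma\rangle,\qquad F=X^\sigma,\qquad L=H^2(X,\Z),\qquad S=S(\sigma),\qquad N=\sum_{j=0}^{p-1}(\sigma^*)^j.$$
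The lattice $L$ is unimodular of signature $(3,19)$. The lattice $S$ is orthogonal to $\omega_X$, and $S\otimes\R$ contains an invariant K\"ahler class, so $S$ is hyperbolic. Let $r$ be its rank. Since $S^\perp\otimes\Q$ is a non-zero vector space over $\Q(\zeta)$, we have
$$22-r=(p-1)m$$
for an integer $m\geq1$. In particular $p\leq19$.

\begin{lemma}\label{norm}
The lattice $S$ is $p$-elementary and $|S/NL|=p^{r-a}$, where $a=a(S)$.
\end{lemma}

\begin{proof}
The operator $N/p$ is the orthogonal projection onto $S\otimes\Q$. It maps $L$ onto $S^*$, because $L$ is unimodular and $S$ is primitive. Hence $pS^*=NL\subset S$, and $[S:pS^*]=p^r/[S^*:S]$.
\end{proof}

Near a fixed point, $\sigma$ is linear in suitable coordinates, with determinant $\zeta$. Thus $F$ is a disjoint union of smooth curves, on whose normal bundles $\sigma$ acts by $\zeta$, and of isolated points $x$, where the eigenvalues are
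\begin{equation}\label{local}
\zeta^{i(x)},\ \zeta^{j(x)}\qquad\text{with}\quad 2\leq i(x),j(x)\leq p-1,\quad i(x)+j(x)=p+1 .
\end{equation}
Let $n$ be the number of isolated points, $\ell$ the number of curves and $g_F$ the sum of their genera, and put $\alpha=\ell-g_F$. The trace of $\sigma^*$ on $L$ is $r-m$, so the topological Lefschetz formula reads
\begin{equation}\label{top}
n+2\alpha=2+r-m=24-pm .
\end{equation}
In the holomorphic Lefschetz formula \cite[Theorem 4.6]{AtS}, a fixed curve $C$ contributes $\frac{1-g(C)}{1-\zeta}-\frac{\zeta C^2}{(1-\zeta)^2}$. As $C^2=2g(C)-2$, the formula reads
\begin{equation}\label{hol}
1+\zeta^{-1}=\alpha\,\frac{1+\zeta}{(1-\zeta)^2}+\sum_x\frac{1}{(1-\zeta^{i(x)})(1-\zeta^{j(x)})}.
\end{equation}

We call $F$ \emph{special} if it is empty or consists of two elliptic curves. The next argument is the usual one, cf.\ \cite[Lemma 2.2]{AST}.

\begin{lemma}\label{special}
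If $F$ is not special, then it has the form \eqref{shape} with $k=\ell-1$ and $C$ of genus $g_F$. If $F$ is special, then $p=2$, $m=12$ and $r=10$.
\end{lemma}

\begin{proof}
Suppose that $F$ contains two curves $E_1,E_2$ of positive genus. They are disjoint and $E_i^2\geq0$, so $E_1^2=E_2^2=0$ because $S$ is hyperbolic. Hence they are elliptic, and they are two fibres of the elliptic fibration $X\to\PP^1$ defined by $|E_1|$. The action of $\sigma$ on the base is not trivial, since it is not trivial on the normal bundle of $E_1$. It therefore has only two fixed points, and $F=E_1\cup E_2$. This proves the first claim. If $F$ is special, then $n=\alpha=0$, so \eqref{hol} gives $\zeta=-1$ and \eqref{top} gives $m=12$.
\end{proof}

We now compute $g_F$, following the method of \cite{E,BNS}.

\begin{pro}\label{genus}
If $F\neq\emptyset$, then $2g_F=m-a$. If $F=\emptyset$, then $a=r$.
\end{pro}

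\begin{proof}
We count the elements of $H^6_G(X)=H^6(EG\times_GX,\Z)$ in two ways. Recall that, for $i>0$, the group $H^i(G,\Z)$ is $0$ if $i$ is odd and $\Z/p$ if $i$ is even. Since $G$ acts freely outside $F$, we have $H^i_G(X,F)=H^i(X/G,F)=0$ for $i>4$. So $H^6_G(X)\cong H^6(BG\times F)$, and by the K\"unneth formula
$$|H^6_G(X)|=p^{\,b_0(F)+b_2(F)}=p^{\,n+2\ell}.$$

The spectral sequence $E_2^{i,j}=H^i(G,H^j(X,\Z))\Rightarrow H_G^{i+j}(X)$ is concentrated in the rows $j=0,2,4$. Its terms of total degree $6$ are
$$E_2^{6,0}=\Z/p,\qquad E_2^{4,2}=S/NL,\qquad E_2^{2,4}=\Z/p.$$
The middle one survives to $E_\infty$, because $E_2^{1,4}=E_2^{7,0}=0$. If $F=\emptyset$ it must therefore vanish, and $a=r$ by Lemma \ref{norm}.

If $F\neq\emptyset$, a fixed point gives a section of $EG\times_GX\to BG$, so the row $j=0$ survives. The normal bundle of this section is complex, and its Thom class gives an element of $H^4_G(X)$ that restricts to a generator of $H^4(X,\Z)$. Thus the differentials vanish on $E^{0,4}$ and, being $H^*(G,\Z)$-linear, on the whole row $j=4$. All three terms survive, so $n+2\ell=2+r-a$. Subtracting \eqref{top} gives $2g_F=m-a$.
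\end{proof}

\begin{cor}\label{nec}
The lattice $S(\sigma)$ satisfies $(*)$, and $g_F=g$ if $F\neq\emptyset$.
\end{cor}

\begin{proof}
By definition $g=(m-a)/2$. This equals $g_F$ if $F\neq\emptyset$. If $F=\emptyset$, then $m=12$ and $a=r=10$, so $g=1$.
\end{proof}

In the rest of this section we go in the opposite direction. Let $S$ be any hyperbolic $p$-elementary lattice satisfying $(*)$ and put $m=a+2g$, so that again $22-r=(p-1)m$. If $m=0$, then $S$ is unimodular with $\sign S=-20$, against Theorem \ref{lat} a). Hence $m\geq1$ and $p\leq19$.

\begin{pro}\label{glue}
Let $M$ be a $p$-elementary lattice of signature $(2,20-r)$ with $a(M)=m$ and, if $p=2$, with $\delta(M)=\delta(S\oplus P^g)$. Suppose that $M$ has an isometry $\rho$ of order $p$ which fixes no non-zero vector and acts trivially on $A_M$. Then $S\cong S(\sigma)$ for a non-symplectic automorphism $\sigma$ of order $p$ of a $K3$ surface.
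\end{pro}

\begin{proof}
We have $a(S\oplus P^g)=m$, $\sign(S\oplus P^g)=2-r$ and $\sign M(-1)=18-r$. By Lemma \ref{disc} we can identify $q_M$ with $-q_{S\oplus P^g}$. Then the discriminant form of $S\oplus M$ vanishes on
$$H=\{(x,x,y):x\in A_S,\ y\in\Delta^g\}\subset A_S\oplus A_S\oplus A_P^g=A_{S\oplus M}.$$
Since $|H|^2=p^{2a+2g}=p^{a+m}$, the corresponding overlattice $L$ of $S\oplus M$ is even and unimodular. Its signature is $(3,19)$, so it is the $K3$ lattice. The isometry $\mathrm{id}\oplus\rho$ is trivial on $A_{S\oplus M}$, hence extends to an isometry $f$ of $L$. The invariant lattice of $f$ is $L\cap S^*$, and this equals $S$ because $H$ meets the first summand $A_S$ trivially.

The remaining step is standard, cf.\ \cite[\S3]{AS}. We choose an eigenvector $\omega\in M\otimes\C$ of $\rho$ with $\omega^2=0$ and $(\omega,\bar\omega)>0$, orthogonal to no non-zero vector of $M$. For $p=2$, take $v_1\in M\otimes\R$ of positive square outside the countably many hyperplanes $x^\perp$, $x\in M\setminus\{0\}$. Then take $\omega=v_1+iv_2$, with $v_2\in M\otimes\R$ orthogonal to $v_1$ and of the same square. For odd $p$, the eigenspaces of $\rho$ are isotropic, and they are mutually orthogonal for the hermitian form $(v,\bar w)$. So one of them, say $V$, has a non-empty open subset where $(v,\bar v)>0$. No non-zero $x\in M$ is orthogonal to $V$, since the Galois conjugates of $V$ span $M\otimes\C$. We take $\omega$ in that open subset and outside all the $x^\perp$.

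By the surjectivity of the period map there is a $K3$ surface $X$ with $H^2(X,\Z)=L$ and $H^{2,0}(X)=\C\omega$. Then $S_X=L\cap\omega^\perp=S$. So $X$ is projective, and $f$ is a Hodge isometry fixing an ample class. By the Torelli theorem, such an isometry is induced by a unique automorphism $\sigma$ (see \cite[Ch.~7]{H} for both theorems). By uniqueness $\sigma$ has order $p$, and $\sigma^*\omega\neq\omega$.
\end{proof}

\section{Order 2}

Let $p=2$, so that $m=22-r$. The two propositions of this section are due to Nikulin \cite{N3}. We deduce them from Section 2.

\begin{pro}\label{ex2}
A hyperbolic $2$-elementary lattice $S$ satisfying $(*)$ is the invariant lattice of a non-symplectic involution if and only if $(r,a,\delta)\neq(14,8,0)$.
\end{pro}

\begin{proof}
If $m=1$, then $a=1$ and the sum in Theorem \ref{lat} a) is $1\pm i$, which contradicts $\sign S=-19$. So $m\geq2$. If $g>0$ or $\delta=1$, then $\delta(S\oplus P^g)=1$, and Proposition \ref{glue} applies to
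$$M=A_1(-1)^2\oplus A_1^{m-2},\qquad \rho=-\mathrm{id}.$$

Now let $g=\delta=0$. The sum in Theorem \ref{lat} a) is real, so $4$ divides $\sign S=m-20$. Moreover $m=a\leq r=22-m$. Hence $m=4$ or $m=8$. For $m=4$ we take $M=U(2)^2$ and $\rho=-\mathrm{id}$.

The case $m=8$ is $(r,a,\delta)=(14,8,0)$. If $S$ were primitive in the $K3$ lattice, its orthogonal complement $T$ would be $2$-elementary of rank $8$ with $a(T)=8$ and $\delta(T)=0$, by Theorem \ref{lat} c). Then $T^*=\frac12T$, and $T(\frac12)$ would be even and unimodular of signature $(2,6)$. This contradicts Theorem \ref{lat} a).
\end{proof}

\begin{pro}\label{fix2}
The fixed locus $F$ of a non-symplectic involution $\sigma$ is empty if and only if $S(\sigma)$ has $(r,a,\delta)=(10,10,0)$. It consists of two elliptic curves if and only if $(r,a,\delta)=(10,8,0)$.
\end{pro}

\begin{proof}
By \eqref{local} there are no isolated fixed points. So $Y=X/G$ is smooth, and the quotient map $\pi$ satisfies $\pi^*K_Y=-F$. By the proof of Lemma \ref{norm}, the elements of $S^*$ are the vectors $\frac12(x+\sigma^*x)=\frac12\pi^*\pi_*x$ with $x\in L$. Such a vector has square $\frac12(\pi_*x)^2$, and Wu's formula on $Y$ gives
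$$(\pi_*x)^2\equiv K_Y\cdot\pi_*x=-F\cdot x\pmod 2 .$$
As $L$ is unimodular, $\delta=0$ if and only if the class of $F$ is divisible by $2$.

If $F$ is special, its class is $0$ or twice that of a fibre, so $\delta=0$. By Lemma \ref{special} and Proposition \ref{genus} we have $r=10$, with $a=10$ if $F$ is empty and $a=8$ otherwise.

It remains to show that $F$ is special when $r=10$, $\delta=0$ and $a\in\{10,8\}$. Suppose it is not. Then $g_F=g\in\{1,2\}$, and $\ell=g$ by \eqref{top}. So $F=C+R$, where $C$ has genus $g$ and $R$ is zero if $g=1$ and a smooth rational curve if $g=2$. Write $F\sim2D$. Then $D^2=0$ and $D\cdot C=g-1$. Since $-D$ is not effective, Riemann--Roch gives $h^0(D)\geq2$. On the other hand $h^0(D-C)=0$, because $2(D-C)\sim R-C$ and $|R|=\{R\}$. Therefore $h^0(C,D|_C)\geq2$. This is impossible for a divisor of degree at most $1$ on a curve of positive genus.
\end{proof}

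\begin{proof}[Proof of Theorem \ref{main} for $p=2$]
The three triples $(r,a,\delta)$ above were identified in Section 1. The criterion for existence is Corollary \ref{nec} together with Proposition \ref{ex2}, and the special fixed loci are given by Proposition \ref{fix2}. In the other cases $F$ has the form \eqref{shape} with $C$ of genus $g$, by Lemma \ref{special} and Corollary \ref{nec}. Here $n=0$, so \eqref{top} gives $\alpha=r-10$ and $k=\alpha+g-1=(r-a)/2$.
\end{proof}

\section{Order 3, 5, 7, 11, 13, 17, 19}

Let $p\leq19$ be an odd prime and $h=(p-1)/2$. Let $w_1,\dots,w_s$ be the weights attached to $p$ in Table \ref{tab}, and let $w_i'\in\{1,\dots,p-1\}$ be the inverse of $w_i$ modulo $p$. The last two columns of the table list the numbers
$$\nu_p=\sum_{i=1}^s\Big(\frac p2-w_i'\Big),\qquad e_p=\frac{24-\nu_p}{p}.$$

\begin{table}[ht]
\begin{tabular}{c|l|l|l|r|r}
$p$&$w_i$&$w_i'$&jumps at $u=3,\dots,h$&$\nu_p$&$e_p$\\ \hline
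$3$&$1,1,1,1,1,1$&$1,1,1,1,1,1$&&$3$&$7$\\
$5$&$1,1,1,2$&$1,1,1,3$&&$4$&$4$\\
$7$&$1,1,2,3$&$1,1,4,5$&$3$&$3$&$3$\\
$11$&$1,2,3,5$&$1,6,4,9$&$5,3,5$&$2$&$2$\\
$13$&$1,3,4,5$&$1,9,10,8$&$5,4,3,5$&$-2$&$2$\\
$17$&$2,3,5,7$&$9,6,7,5$&$7,5,7,3,5,7$&$7$&$1$\\
$19$&$3,4,5,7$&$13,5,4,11$&$7,5,4,7,3,5,7$&$5$&$1$
\end{tabular}
\medskip
\caption{Weights}\label{tab}
\end{table}

For $u$ prime to $p$, put $B(u)=\frac up-\lfloor\frac up\rfloor-\frac12$ and $\beta(u)=\sum_iB(uw_i)$. Both are odd functions on $\F_p^*$.

\begin{lemma}\label{weights}
We have $\beta(1)=-1$, $\beta(-1)=1$, and $\beta(u)=0$ for all other $u\in\F_p^*$.
\end{lemma}

\begin{proof}
It suffices to consider $1\leq u\leq h$, and the case $p=3$ is immediate. For $p\geq5$ the four weights are less than $p/2$ and add up to $p$. Hence
$$\beta(u)=u-2-\sum_i\lfloor uw_i/p\rfloor,$$
which is $-1$ for $u=1$ and $0$ for $u=2$. For each $u=3,\dots,h$, exactly one of the integers $\lfloor uw_i/p\rfloor$ exceeds its value at $u-1$, necessarily by $1$. The weight concerned is listed in the fourth column of Table \ref{tab}.
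\end{proof}

The lemma has an additive consequence, which determines the fixed locus, and a multiplicative one, which gives existence.

\begin{pro}\label{points}
For a non-symplectic automorphism of order $p$ we have
$$n=(p-2)\alpha+\nu_p .$$
\end{pro}

\begin{proof}
For $0<j<p$ put $c_j=(1+\zeta^j)/(1-\zeta^j)$, so that $c_{p-j}=\bar c_j=-c_j$. From $\sum_{u=1}^{p-1}u\zeta^{ju}=p/(\zeta^j-1)$ we get the classical expansion $c_j=-2\sum_{u\in\F_p^*}B(u)\zeta^{ju}$. Thus $c_{w_i'}=-2\sum_uB(uw_i)\zeta^u$, and Lemma \ref{weights} gives
\begin{equation}\label{cot}
\sum_{i=1}^sc_{w_i'}=-2\sum_{u\in\F_p^*}\beta(u)\zeta^u=2(\zeta-\zeta^{-1}).
\end{equation}
The $\Q$-span $W$ of $c_1,\dots,c_h$ is Galois stable. By \eqref{cot} it contains the $h$ linearly independent numbers $\zeta^u-\zeta^{-u}$, $1\leq u\leq h$. So $c_1,\dots,c_h$ is a basis of $W$. Define a linear form $\lambda:W\to\Q$ on this basis by
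$$\lambda(c_j)=p-2j.$$
Both sides change sign under $j\mapsto p-j$, so this formula holds for all $0<j<p$.

Now multiply \eqref{hol} by $2(1-\zeta)$. The left side becomes $2(\zeta^{-1}-\zeta)$. On the right side we use that
$$\frac{2(1-\zeta)}{(1-\zeta^i)(1-\zeta^j)}=c_i+c_j\qquad\text{if } i+j=p+1.$$
Together with \eqref{cot} this yields
\begin{equation}\label{rel}
2\alpha\,c_1+\sum_x\big(c_{i(x)}+c_{j(x)}\big)+\sum_{i=1}^sc_{w_i'}=0 .
\end{equation}
Apply $\lambda$. By \eqref{local} every isolated point contributes $2p-2(p+1)=-2$, whatever its eigenvalues. Hence $2(p-2)\alpha-2n+2\nu_p=0$.
\end{proof}

A cyclic permutation of the coordinates of $A_{p-1}\subset\Z^p$ is an isometry $\rho$ with characteristic polynomial $1+t+\dots+t^{p-1}$. It makes $A_{p-1}$ and its dual into $\Z[\zeta]$-modules, on which real elements act as self-adjoint operators. For a real $\varepsilon\in\Z[\zeta]$ we denote by $A_{p-1}(\varepsilon)$ the group $A_{p-1}$ with the integral symmetric form $(\varepsilon x,y)$. This form is again preserved by $\rho$.

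\begin{pro}\label{unit}
There is a real unit $\varepsilon\in\Z[\zeta]$ such that $A_{p-1}(\varepsilon)$ is an even lattice of signature $(2,p-3)$ with discriminant group $\Z/p$.
\end{pro}

\begin{proof}
The elements $1-\zeta^j$, $0<j<p$, are associates in $\Z[\zeta]$, and $s$ is even. So
$$\varepsilon=\big((1-\zeta)(1-\zeta^{-1})\big)^{-s/2}\prod_{i=1}^s(1-\zeta^{w_i})$$
is a unit. The argument of $1-\zeta^j$ is $\pi B(j)$. Hence the image $\varepsilon_u$ of $\varepsilon$ under $\zeta\mapsto\zeta^u$ has argument $\pi\beta(u)$. By Lemma \ref{weights}, $\varepsilon_u$ is negative for $u=\pm1$ and positive otherwise.

The space $A_{p-1}\otimes\R$ is the orthogonal sum of $h$ negative definite planes, on which $\varepsilon$ acts by the scalars $\varepsilon_1,\dots,\varepsilon_h$. This gives the signature. The dual of $A_{p-1}(\varepsilon)$ is $\varepsilon^{-1}A_{p-1}^*=A_{p-1}^*$, so the discriminant group is $\Z/p$. Finally, the form is even because
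\[
0=\sum_{j=-h}^{h}(\varepsilon x,\rho^jx)=(\varepsilon x,x)+2\sum_{j=1}^h(\varepsilon x,\rho^jx).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd $p$]
Condition $(*)$ is necessary by Corollary \ref{nec}. If it holds, then $p\leq19$ and $m\geq1$, and we take
$$M=A_{p-1}(\varepsilon)\oplus A_{p-1}^{m-1},$$
with $\rho$ acting on each summand. The action on the discriminant group of each summand is trivial, since $\Z/p$ has no automorphism of order $p$. So Proposition \ref{glue} realizes $S$.

For any $\sigma$ with $S(\sigma)\cong S$, Lemma \ref{special} and Corollary \ref{nec} show that $X^\sigma$ has the form \eqref{shape}, with $C$ of genus $g$ and $k=\alpha+g-1$. Proposition \ref{points} and \eqref{top} give $p\alpha+\nu_p=24-pm$, that is, $\alpha=e_p-m$. Therefore
$$n=24-2e_p-(p-2)m,\qquad k=e_p-1-\frac{m+a}{2}.$$
It remains to substitute $m=(22-r)/(p-1)$ and the values of $e_p$. For $p=3,5,7$ we have $e_p=1+12/(p-1)$, and $e_{11}=2$. For $p=13,17,19$ necessarily $m=a=1$, and $e_p=2,1,1$. This gives the table in Theorem \ref{main}.
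\end{proof}

\begin{rem}
The local types in \cite[Theorem 2.4]{AST} can also be read off from \eqref{rel}. For $1\leq t\leq h$ let $n_t$ be the number of fixed points with eigenvalues $\zeta^{t+1},\zeta^{-t}$, and put $n_0=2\alpha$ and $d_t=\#\{i:w_i'=t\}-\#\{i:w_i'=p-t\}$. The coefficient of $c_t$ in \eqref{rel} gives $n_t=n_{t-1}+d_t$ for $t<h$, and $2n_h=n_{h-1}+d_h$.
\end{rem}

\begin{rem}
Several ingredients of this section are known in other contexts. For $p\geq5$ the weights are those of the $K3$ hypersurfaces of degree $p$ in Reid's list (see \cite{IF}). Sums such as $\beta(u)$ compute Hodge types on Fermat surfaces \cite{Sh}, which are related to non-symplectic automorphisms in \cite{LSY}. The linear independence of $c_1,\dots,c_h$ holds for every odd prime by a theorem of Chowla \cite{Ch}. Twisting and gluing are familiar ways of constructing isometries of the $K3$ lattice, see \cite{GM,McM} and, for cyclotomic fields, \cite{BF}. For $p=7$ and $m=a=3$, a decomposition of the same shape as $M$ appears in Kond\=o's appendix to \cite{AST}.
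\end{rem}

\end{document}
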